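\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\C{\mathcal{C}}
\def\N{\mathcal{N}}
\def\co{\mathcal{O}}
\def\fa{\mathfrak{a}}
\def\fm{\mathfrak{m}}
\def\ux{\underline{x}}
\def\uy{\underline{y}}
\def\uz{\underline{z}}
\def\ve{\varepsilon}

\begin{document}

\title{A converse to the spectral bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in large degree, and uniformly in the dimension, every integer up to one fifth of Varchenko's bound is the number of nodes of a nodal hypersurface. The construction also realizes prescribed configurations of singularities of bounded corank, in a range that is optimal up to a factor independent of the degree and the dimension.
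\end{abstract}
\maketitle

\section*{Introduction}

Castor, Deng, Kerr and Pearlstein \cite[\S3]{CDKP} gave a short derivation of Varchenko's bound \cite{Va} for the number of nodes on a hypersurface $X\subset\PP^n$ of degree $d$, by comparing the eigenspectra of a cyclic cover with its Hodge numbers. Such arguments say which configurations of singularities cannot occur. Here we take up the opposite question: how many of the configurations permitted by Hodge theory actually occur?

The spectral bound has order $(d-1)^n/\sqrt n$, and Chmutov's hypersurfaces \cite{AGV,Ch} show that this is the right order for the \emph{largest} number of nodes. Like other record constructions, they produce particular numbers of nodes. These nodes impose far more conditions than there are coefficients in the equation, so one cannot expect to smooth them one at a time. The general existence theorems for \emph{prescribed} singularities \cite{GLS,Sh,SW,We} work instead with independent conditions, and so cannot go beyond $\binom{n+d}{n}$ singular points. For fixed $n$ this number is about $d^n/n!$; for fixed $d$ it is polynomial in $n$, whereas the spectral bound is exponential.

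We close this gap up to an absolute constant. Let $H_n(d)$ be the largest dimension of a graded piece of the Jacobian ring of a smooth hypersurface of degree $d$ in $\PP^n$. A nodal hypersurface has at most $H_n(d)$ nodes. Our main result (Thm.~\ref{D1}) gives an absolute constant $d_0$ such that
\begin{quote}
\emph{for all $d\geq d_0$ and all $n\geq2$, every integer $0\leq\nu\leq\frac15H_n(d)$ is the number of nodes of a nodal hypersurface of degree $d$ in $\PP^n$.}
\end{quote}
The same holds for configurations of singularities $A_k$ with $k^2\leq d/d_0$, counted by their total Milnor number. Since $d_0$ does not depend on $n$, the theorem covers Calabi--Yau hypersurfaces of large dimension, and also hypersurfaces of a fixed large degree and arbitrary dimension.

In \S\ref{S1} we recall the spectral bound and compare it with Chmutov's numbers. The geometric input comes in \S\ref{S2}: a few auxiliary variables allow one to \emph{add} the configurations carried by different polynomials with the same terms of high degree (Lemma \ref{B3}). Each addition uses up both variables and degree. The point of \S\ref{S3} is that a bounded number of nested additions reaches every integer, at a cost independent of $n$ (Prop.~\ref{C1}).

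The main theorem follows in \S\ref{S4}, together with a better constant for fixed $n$ (Thm.~\ref{D5}). In \S\ref{S5} we treat arbitrary analytic types of bounded corank. For simple singularities with Milnor numbers at most a small multiple of $d^2$, and $n\geq 4$, the necessary and the sufficient condition again agree up to an absolute factor (Cor.~\ref{E3}).

We do not determine the maximal number of nodes. Moreover $d_0$ is very large, so nothing here bears on low-degree cases such as the quintic threefold. The use of Chebyshev polynomials is Chmutov's idea, and imposing singularities by interpolation on a finite scheme followed by Bertini's theorem is the standard method of \cite{GLS,Sh}. Polynomials with prescribed ramification were used to construct $A_k$ singularities by Labs \cite{La}.

\subsection*{Notation}
We work over $\CC$, with $d\geq3$ and $n\geq2$. A \emph{type} is an isolated hypersurface singularity, taken up to right equivalence and addition of squares of new variables. A \emph{configuration} is a formal sum $\Sigma=\sum_i\nu_i[\sigma_i]$ of types with $\nu_i\in\ZZ_{\geq0}$, and $\mu(\Sigma):=\sum_i\nu_i\,\mu(\sigma_i)$ is its total Milnor number. A hypersurface \emph{realizes} $\Sigma$ if it has exactly $\nu_i$ singular points of type $\sigma_i$ for each $i$, and no others. We write $J_g$ for the Jacobian ideal of a germ $g$.

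\section{The spectral bound and Chebyshev hypersurfaces}\label{S1}

As in \cite{CDKP}, put $\Gamma_d=\sum_{j=1}^{d-1}[\frac jd]$ in the group ring $\ZZ[\QQ]$, with product $*$. Then $\Gamma_d^{*n}$ is the spectrum of $x_1^d+\cdots+x_n^d$, and $H_n(d)$ is the largest coefficient of $\Gamma_d^{*(n+1)}$. If $n-1=2p$, it is the primitive Hodge number $h^{p,p}_{\mathrm{pr}}$ of a smooth hypersurface.

Let $X\subset\PP^n$ have degree $d$ and isolated singularities. Varchenko's theorem \cite{Va} (see also \cite{vS}) says that each open interval of length one contains at least as many elements of $\Gamma_d^{*n}$ as spectral numbers of singular points of $X$. The resulting bound for nodes is one of the coefficients of $\Gamma_d^{*(n+1)}$, hence at most $H_n(d)$. More generally, we have the

\begin{prop}\label{A1}
Suppose that $X$ realizes $\Sigma$. If all types in $\Sigma$ are of the form $A_k$, then $\mu(\Sigma)\leq\frac d{d-1}H_n(d)$. If they all have corank at most $r$, then $\mu(\Sigma)\leq(r+1)\frac d{d-1}H_n(d)$.
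\end{prop}
\begin{proof}
An open interval of length one contains at most $d$ consecutive points of $\frac1d\ZZ$. The coefficients of $\Gamma_d^{*n}$ are unimodal, so the smallest of $d$ consecutive ones occurs at an end. The other $d-1$ add up to a coefficient of $\Gamma_d^{*(n+1)}$. Thus the interval contains at most $\frac d{d-1}H_n(d)$ elements of $\Gamma_d^{*n}$.

The spectrum of a singularity of corank at most $r$ lies in the interval $(\frac{n-r}2,\frac{n+r}2)$. This has length one if $r=1$, and in general it is covered by $r+1$ open intervals of length one.
\end{proof}

Let $T_d$ be the Chebyshev polynomial and set $P:=\frac12(1+T_d)$. The critical points of $P$ are nondegenerate; $a:=\lfloor\frac d2\rfloor$ of them have value $0$, and the other $b:=d-1-a$ have value $1$. For $\ux=(x_1,\ldots,x_m)$ write $P(\ux):=\sum_iP(x_i)$. For $l\in\ZZ$, Chmutov's hypersurface $\{P(\ux)=l\}$ is nodal, with
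\[
N_m(l):=\binom ml a^{m-l}b^l
\]
nodes. This number is zero unless $0\leq l\leq m$. Put $M_m:=\max_lN_m(l)$.

\begin{lem}\label{A2}
\textup{(i)} $M_0=1$ and $M_m\leq M_{m+1}\leq(d-1)M_m$.

\textup{(ii)} $M_m\geq(d-1)^m/\sqrt{3m+1}$.

\textup{(iii)} $|N_m(l+1)-N_m(l)|\leq4(d-1)^m/m$ for $m\geq1$ and $l\in\ZZ$.

\textup{(iv)} $H_n(d)<\frac{12}5\,d\,M_{n-1}$.
\end{lem}
\begin{proof}
Part (i) follows from $N_{m+1}(l)=aN_m(l)+bN_m(l-1)$.

The numbers $N_m(l)/(d-1)^m$ form the law of a binomial variable $B$ with parameter $p=\frac b{d-1}$, where $\frac29\leq p(1-p)\leq\frac14$. Let $U$ be uniform on $[0,1]$ and independent of $B$. The density of $B+U$ is at most $M:=M_m/(d-1)^m$, so its variance is at least $1/(12M^2)$. That variance is also at most $\frac m4+\frac1{12}$, which gives (ii).

For $|t|\leq\pi$ we have
\[
|1-p+pe^{it}|^2=1-4p(1-p)\sin^2\tfrac t2\leq e^{-4p(1-p)t^2/\pi^2}.
\]
By Fourier inversion, consecutive probabilities of $B$ differ by at most
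\[
\frac1{2\pi}\int_{\mathbb R}|t|\,e^{-2p(1-p)mt^2/\pi^2}\,dt=\frac{\pi}{4p(1-p)m}<\frac4m.
\]
This is (iii).

Mattner and Roos \cite{MR} proved that a sum of $N\geq3$ independent variables, each uniform on $L\geq2$ consecutive integers, takes every value with probability less than $\sqrt{6/(\pi(L^2-1)N)}$. Taking $L=d-1$ and $N=n+1$, and using (ii), we get
\[
\frac{H_n(d)}{d\,M_{n-1}}<\sqrt{\frac{18}\pi}\cdot\frac{(d-1)^2}{d\sqrt{d(d-2)}}.
\]
The first factor is less than $\frac{12}5$, and the second is less than $1$ for $d\geq3$.
\end{proof}

\section{Adding configurations of singularities}\label{S2}

The polynomials of this section and the next are perturbations of $P(\ux)$ in lower degree. We need to keep track of the degree of the perturbation.

\begin{defn}\label{B1}
For $0\leq e<d$, let $\C(m,e)$ be the set of configurations realized by the affine hypersurfaces
\[
\{P(\ux)+u(\ux)=0\}\subset\CC^m,\qquad\deg u\leq e.
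\]
Put $\N(m,e):=\{\nu\mid\nu[A_1]\in\C(m,e)\}$.\footnote{For $m=0$ the polynomial is a constant; we count one node if it is zero, and none otherwise. This is compatible with adding squares.}
\end{defn}

These sets increase with $e$, and $\N(m,0)$ contains every $N_m(l)$, including $0$. The leading form of $P+u$ is a nonzero multiple of $\sum x_i^d$. So the singularities are isolated, and the projective closure is smooth at infinity. In particular, \emph{every element of $\C(n,e)$ is realized by a hypersurface of degree $d$ in $\PP^n$.}

\begin{defn}\label{B2}
A finite subscheme $Z\subset\CC^k$, with ideal $I\subset\CC[\uy]$, is \emph{$\ell$-regular} if the polynomials of degree $<\ell$ surject onto $\CC[\uy]/I$.
\end{defn}

In this case $I$ is generated by its subspace $I_{\leq\ell}$ of elements of degree at most $\ell$. Indeed, modulo the ideal generated by that subspace, every polynomial can be reduced to one of degree $<\ell$.

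Let $Z$ be $\ell$-regular, with support $\{p_1,\ldots,p_K\}$, $K\geq1$. Let $\fa_j\subset\fm_j\subset\co_{\CC^k,p_j}$ be the ideal of $Z$ and the maximal ideal at $p_j$. For each $j$, suppose we are given a germ $g_j\in\fm_j^2$ with an isolated critical point, such that one of the following holds:
\begin{itemize}
\item[(a)] $g_j$ is a node and $\fa_j=\fm_j^2$;
\item[(b)] $k=1$, $g_j=(y-p_j)^{\kappa_j+1}$ with $\kappa_j\geq1$, and $\fa_j=(g_j)$;
\item[(c)] $\fa_j\subset\fm_jJ_{g_j}^2$.
\end{itemize}

\begin{lem}\label{B3}
For $1\leq j\leq K$, let $f_j=P(\ux)+u_j(\ux)$ with $\deg u_j\leq e$, and assume $e+\ell<d$. Then there is a polynomial
\[
F=P(\uy)+P(\ux)+u(\uy,\ux),\qquad\deg u\leq e+\ell,
\]
such that the singular points of $\{F=0\}$ are exactly the points $(p_j,q)$ with $q$ a singular point of $\{f_j=0\}$. At such a point $F$ is right equivalent to $g_j(\uy)+f_j(\ux)$.
\end{lem}
\begin{proof}
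Choose $S_1,\ldots,S_K,R\in\CC[\uy]$ of degree $<\ell$ such that
\[
S_i\equiv\delta_{ij}\quad\text{and}\quad P(\uy)+R\equiv g_j\pmod{\fa_j}
\]
for all $i,j$. For $Q\in I_{\leq\ell}$ put
\[
F:=P(\uy)+P(\ux)+R(\uy)+Q(\uy)+\sum_{i=1}^KS_i(\uy)\,u_i(\ux).
\]
This has the required shape, and
\begin{equation}\label{B4}
F\equiv g_j(\uy)+f_j(\ux)\pmod{\fa_j}.
\end{equation}

Take $Q$ general. The elements of $I_{\leq\ell}$ have no common zero outside $Z$, so by Bertini's theorem $\{F=0\}$ is smooth away from the slices $\uy=p_j$. Since $\fa_j\subset\fm_j^2$ and $g_j\in\fm_j^2$, \eqref{B4} shows that $F$ and $dF$ agree with $f_j$ and $df_j$ along the $j^{\text{th}}$ slice. This identifies the singular points. They are finite in number and do not depend on the general $Q$. Fix one of them, $(p_j,q)$.

In case (a), $I_{\leq\ell}$ surjects onto $\fm_j^2/\fm_j^3$ because it generates $I$. So for general $Q$ the Hessian of $F$ in the variables $\uy$ is nondegenerate at $(p_j,q)$. For $\ux$ near $q$, the function $F(\cdot,\ux)$ has a critical point at $p_j$ with value $f_j(\ux)$. The Morse lemma with parameters now gives the claim.

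In case (b), $F=f_j(\ux)+(y-p_j)^{\kappa_j+1}v(y,\ux)$. For general $Q$ we have $v(p_j,q)\neq0$, again because $I_{\leq \ell}$ generates $I$. So a root of $v$ can be absorbed into the coordinate $y-p_j$.

In case (c), put $G:=g_j+f_j$. Then $F-G\in\fm J_G^2$, where $\fm$ is the maximal ideal at $(p_j,q)$. By Tougeron's theorem \cite{To}, a germ $G\in\fm^2$ is right equivalent to every germ congruent to it modulo $\fm J_G^2$.
\end{proof}

\begin{cor}\label{B5}
Let $h\geq0$, $k\geq1$ and $e+2h+2<d$. Then any sum of at most $\binom{h+k}k$ elements of $\C(m,e)$ belongs to $\C(m+k,e+2h+2)$.
\end{cor}
\begin{proof}
Choose the $p_j$ among the $\binom{h+k}k$ points of $\ZZ_{\geq0}^k$ with coordinate sum at most $h$. These admit Lagrange interpolation polynomials $L_j$ of degree at most $h$. The products of the $L_j^2$ with polynomials of degree at most one span $\bigoplus_j\co_{\CC^k,p_j}/\fm_j^2$. So the union of the double points is $(2h+2)$-regular, and case (a) of Lemma \ref{B3} applies.
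\end{proof}

Taking $h=0$, we find in particular that
\begin{equation}\label{B6}
N_j(l)\in\N(m,2)\qquad\text{for all }0\leq j\leq m\text{ and }l\in\ZZ.
\end{equation}

\section{Expanding an integer in nodes}\label{S3}

By Lemma \ref{A2}(i), the greedy algorithm writes any integer $0\leq\nu\leq M_m$ as $\sum_{j\leq m}\epsilon_jM_j$, with digits $0\leq\epsilon_j<d$. We would like to add up these terms using Corollary \ref{B5}. Adding them one digit at a time would make the degree grow with $m$. Adding them all at once would need a number of auxiliary variables growing with $m$, and each of these costs a constant factor in the final count.

The way out is that the terms with small $j$ leave many of the $m$ variables unused, and those can serve as auxiliary variables. The leading digits, for which no variables are free, are supplied by varying the level $l$ of Chmutov's hypersurface.

\begin{prop}\label{C1}
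For every positive integer $\theta$ there is a constant $C(\theta)$ with the following property. Let $h\geq2$ be an integer with $6h+8<d\leq\theta h$. Then for every $m\geq0$, each integer $0\leq\nu\leq M_m$ is a sum of at most $C(\theta)$ elements of $\N(m,6h+8)$.
\end{prop}
\begin{proof}
Put $K(k):=\binom{h+k}k$ and $k_0:=8\theta$. By Vandermonde's identity, for $k\geq2$ we have
\begin{equation}\label{C2}
K(k)\geq\binom k2\binom h2\geq\frac{k^2h^2}{16}\geq\frac{dk^2}{k_0}.
\end{equation}
Also $K(k)\geq(h/k)^k$ for $k\geq1$, so that
\begin{equation}\label{C3}
d^k\leq(\theta k)^kK(k).
\end{equation}

\smallskip\noindent\emph{Step 1. If $m\geq k_0$, then each $\nu\leq M_{m-k_0}$ is a sum of at most $\log_2m$ elements of $\N(m,2h+4)$.}

Write $\nu=\sum_{i=k_0}^m\epsilon_iM_{m-i}$ with $0\leq\epsilon_i<d$. Group the indices into blocks $k\leq i<2k$, where $k$ runs over the numbers $k_0,2k_0,4k_0,\ldots$ not exceeding $m$. There are at most $1+\log_2(m/k_0)\leq\log_2m$ blocks.

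The block starting at $k$ contributes a sum of at most $dk$ numbers $M_j$ with $j\leq m-k$. Each of these lies in $\N(m-k,2)$ by \eqref{B6}, and $dk\leq K(k)$ by \eqref{C2}. So by Corollary \ref{B5} the contribution of the block lies in $\N(m,2h+4)$.

\smallskip\noindent\emph{Step 2. For $m\geq1$ put $k_1:=2+\lfloor\sqrt{k_0(\log_2m)/d}\rfloor$. If $m\geq k_0+k_1$, then each $\nu\leq M_{m-k_0-k_1}$ belongs to $\N(m,4h+6)$.}

By \eqref{C2}, $K(k_1)\geq\log_2m$. Apply Step 1 with $m-k_1$ in place of $m$, and add the resulting terms by Corollary \ref{B5} with $k=k_1$.

\smallskip\noindent\emph{Step 3. There is $C_1=C_1(\theta)$ such that for every $m\geq0$, each $\nu\leq M_m$ is a sum of at most $C_1d^{k_0+2}$ elements of $\N(m,4h+6)$.}

If $m=0$ or $m<k_0+k_1$, then $m$ is bounded in terms of $\theta$. The greedy expansion of $\nu$ has at most $d(m+1)$ terms $M_j$, and the claim follows from \eqref{B6}.

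Otherwise, note that as $l$ increases, $N_m(l)$ passes from $0$ to $M_m$ in steps bounded by Lemma \ref{A2}(iii). So there is an $l$ with
\[
0\leq\nu-N_m(l)\leq4(d-1)^m/m.
\]
By Lemma \ref{A2}(ii), $M_{m-k_0-k_1}\geq(d-1)^{m-k_0-k_1}/(2\sqrt m)$. Hence $\nu-N_m(l)$ is a sum of at most $1+8d^{k_0+k_1}/\sqrt m$ integers to which Step 2 applies. Since $\log d\leq\sqrt d$, we have
\[
\frac{d^{k_1-2}}{\sqrt m}\leq\frac{\exp\sqrt{k_0\log_2m}}{\sqrt m}.
\]
The right side is bounded in terms of $k_0$ alone. As $N_m(l)\in\N(m,0)$, the claim follows.

\smallskip\noindent\emph{Step 4. Conclusion.}

Choose $k_2=k_2(\theta)$ such that $K(k_2)\geq C_1(\theta h)^{k_0+2}$ for every $h\geq2$. To see that this is possible, note that $k_0+3$ works for all but finitely many $h$, and that for each fixed $h$ the number $K(k)$ increases to infinity with $k$.

Suppose $m\geq k_2$, and write $\nu=qM_{m-k_2}+\rho$ with $0\leq\rho<M_{m-k_2}$. Step 3, applied to $m-k_2$, and Corollary \ref{B5} give $\rho\in\N(m,6h+8)$. By Lemma \ref{A2}(i), $q\leq d^{k_2}$. Collect the $q$ copies of $M_{m-k_2}$ into groups of at most $K(k_2)$. By \eqref{C3} and Corollary \ref{B5}, this expresses $qM_{m-k_2}$ as a sum of at most $(\theta k_2)^{k_2}$ elements of $\N(m,2h+2)$.

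If $1\leq m<k_2$, then $\nu$ is a sum of at most $d^m$ copies of $1\in\N(0,0)$. The same grouping, with $k=m$, gives at most $(\theta m)^m$ elements of $\N(m,2h+2)$. The case $m=0$ is trivial.
\end{proof}

\section{Prescribing singularities of type $A$}\label{S4}

One more addition, in a single variable, now uses almost all of the available degree. This removes the large constant $C(\theta)$ from the count.

\begin{thm}\label{D1}
There is an absolute constant $d_0$ with the following property. Let $n\geq2$, $\kappa\geq1$ and $d\geq d_0\kappa^2$. Then every configuration $\Sigma=\sum_{k=1}^\kappa\nu_k[A_k]$ with
\[
\mu(\Sigma)\leq\tfrac15H_n(d)
\]
is realized by a hypersurface of degree $d$ in $\PP^n$.
\end{thm}

By Proposition \ref{A1}, the inequality $\mu(\Sigma)\leq\frac d{d-1}H_n(d)$ is necessary.

\begin{proof}
Let $C:=C(600)$ and $d_0:=\max(1000,200\,C)$. Put
\[
h:=\lfloor d/300\rfloor,\qquad e:=6h+8,\qquad m:=n-1.
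\]
Then $h\geq2$ and $e<d\leq600h$, so Proposition \ref{C1} applies. We may assume $\Sigma\neq0$.

Write $\nu_k=q_kM_m+\rho_k$ with $0\leq\rho_k<M_m$. By Proposition \ref{C1}, $\nu_k$ is a sum of at most $q_k+C$ elements of $\N(m,e)$. Index the summands of all the $\nu_k$ by $j$. To a summand of $\nu_k$ attach a nodal polynomial $f_j=P(\ux)+u_j(\ux)$, $\deg u_j\leq e$, having that number of nodes, and set $\kappa_j:=k$. Choose distinct points $p_j\in\CC$, and let $Z\subset\CC$ be defined by $\prod_j(y-p_j)^{\kappa_j+1}$.

The scheme $Z$ is $\ell$-regular, where $\ell$ is its length. Using $k+1\leq2k$ and Lemma \ref{A2}(iv), we find
\[
\ell\leq\sum_{k=1}^\kappa(k+1)(q_k+C)\leq\frac{2\mu(\Sigma)}{M_m}+2C\kappa^2\leq\frac{24}{25}\,d+\frac d{100}.
\]
As $e\leq\frac d{50}+8$, we get $e+\ell\leq\frac{99}{100}d+8<d$. So case (b) of Lemma \ref{B3} applies. Each node of $f_j$ gives one singular point of type $A_{\kappa_j}$, and there are no others. Thus $\Sigma\in\C(n,e+\ell)$.
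\end{proof}

\begin{example}\label{D2}
Varchenko's bound, applied to Chmutov's hypersurface, gives $H_n(d)\geq M_n\geq(d-1)^n/\sqrt{3n+1}$. Take the Calabi--Yau case $d=n+1$ with $n\geq d_0$. Then every number of nodes up to $n^n/(5\sqrt{3n+1})$ occurs, although the equation has only $\binom{2n+1}n\leq4^n$ coefficients.
\end{example}

The theorem has the following consequence for degenerations.

\begin{cor}\label{D3}
Let $d\geq d_0$ and $p\geq1$, and let $0\leq\nu\leq\frac15h^{p,p}_{\mathrm{pr}}$, where $h^{p,p}_{\mathrm{pr}}$ refers to a smooth hypersurface of degree $d$ in $\PP^{2p+1}$. Then there is a degeneration of such hypersurfaces over a disk, with smooth total space, whose monodromy $T$ satisfies $T^2=I$ and has $(-1)$-eigenspace $\QQ(-p)^{\oplus\nu}$ in $H^{2p}_{\lim}$.
\end{cor}
\begin{proof}
Take a general pencil through a hypersurface with exactly $\nu$ nodes. By the Picard--Lefschetz formula, $T$ is a product of reflections in $\nu$ mutually orthogonal vanishing cycles. The vanishing-cycle sequence \cite[\S1]{CDKP} identifies the $(-1)$-eigenspace with the sum of the local vanishing cohomologies, each of which is $\QQ(-p)$.
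\end{proof}

\begin{rem}\label{D4}
For every $d\geq27$ there is a constant $c(d)>0$ such that all numbers of nodes up to $c(d)H_n(d)$ occur, for every $n$. Indeed, take $h=2$ and $\theta=d$ in Proposition \ref{C1}, and choose $k\geq1$ with $\binom{k+2}2\geq C(d)$. For $n\geq k$, Corollary \ref{B5} puts every $\nu\leq M_{n-k}$ in $\N(n,26)$, and $M_{n-k}\geq H_n(d)/(3d^k)$ by Lemma \ref{A2}. The finitely many $n<k$ are covered by shrinking $c(d)$. Our method does not reach the lowest degrees, such as cubics and quartics.
\end{rem}

If $d$ is allowed to be large in terms of $n$, the constant improves, and one can work entirely with separated variables. We use Thom's theorem \cite{Th}. Suppose that over each of finitely many points of $\CC$ we prescribe local degrees $e_j\geq2$ with sum at most $d$, and that the sum of all the numbers $e_j-1$ is $d-1$. Then some polynomial of degree $d$ has exactly this ramification.

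\begin{thm}\label{D5}
Fix $n$, $\kappa$ and $\ve>0$, and put $\beta_n:=2^{-n}\binom n{\lfloor n/2\rfloor}$. For $d$ sufficiently large, every $\Sigma=\sum_{k=1}^\kappa\nu_k[A_k]$ with $\mu(\Sigma)\leq(\beta_n-\ve)d^n$ is realized by a hypersurface of degree $d$ in $\PP^n$.
\end{thm}
\begin{proof}
Fix a small $\eta>0$. Put $a':=\lfloor(\frac12-\eta)d\rfloor$, and define $\lambda$ by $2^\lambda\leq\eta d<2^{\lambda+1}$. Then $2a'+\sum_{l=0}^\lambda2^l\leq d-1$. So for $1\leq i\leq n-1$ there is a polynomial $P_i$ of degree $d$ with nondegenerate critical points, of which $a'$ lie over each of $0$ and $1$, exactly $2^l$ lie over a value $v_{i,l}$ for each $0\leq l\leq\lambda$, and the rest lie over distinct further values. Choose all the values other than $0$ and $1$, for all $i$, so that together with $1$ they are linearly independent over $\QQ$.

The polynomial $G:=\sum_{i<n}P_i(x_i)$ has nondegenerate critical points. By Pascal's rule, the levels $w_1:=\lfloor\frac n2\rfloor-1$ and $w_2:=\lfloor\frac n2\rfloor$ together contain exactly
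\[
B:=(a')^{n-1}\binom n{\lfloor n/2\rfloor}
\]
of them. The level $\sum_iv_{i,l_i}$ contains exactly $2^{\sum l_i}$, so each power $2^j$ with $0\leq j\leq(n-1)\lambda$ is attained on some level.

Write $\nu_k=q_kB+\rho_k$ with $0\leq\rho_k<B$. Since $B/2^{(n-1)\lambda}$ is bounded, $\rho_k$ is a sum of $O(\log d)$ of these powers. If $\eta$ is small enough in terms of $n$ and $\ve$, then for large $d$
\[
\sum_kkq_k\leq\mu(\Sigma)/B\leq(\tfrac12-\eta)d.
\]

Now prescribe critical points of one more polynomial $P_n$ of degree $d$. For each $k$, take $q_k$ points of local degree $k+1$ over each of $-w_1$ and $-w_2$. For each power of $2$ used in $\rho_k$, take one point of local degree $k+1$ over the negative of a corresponding level. The local degrees over each $-w_i$ add up to at most $2\sum kq_k\leq d$, and over any other value to $O(\log d)$. The ramification prescribed so far is at most $(1-2\eta)d+O(\log d)\leq d-1$. Make up the difference with nondegenerate critical points over distinct values whose negatives are not critical values of $G$.

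By Thom's theorem $P_n$ exists. The hypersurface $G+P_n(x_n)=0$ realizes $\Sigma$, and its closure is smooth at infinity.
\end{proof}

\begin{example}\label{D6}
For large $d$, surfaces in $\PP^3$ attain every number of nodes up to $(\frac38-\ve)d^3$, and threefolds in $\PP^4$ attain every number up to $(\frac38-\ve)d^4$. Independent conditions can account for at most about $\frac16d^3$ and $\frac1{24}d^4$ nodes respectively, while the spectral bounds are asymptotic to $\frac{23}{48}d^3$ and $\frac{11}{24}d^4$.
\end{example}

\section{Singularities of bounded corank}\label{S5}

To pass from nodes to other analytic types we use case (c) of Lemma \ref{B3}. Say that a type has a \emph{model of size $(r,D)$} if it is represented by the germ at the origin of a polynomial of degree at most $D$ in $r$ variables. By finite determinacy, every type of corank at most $r$ has such a model for some $D$.

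\begin{lem}\label{E1}
Let $\sigma$ have a model of size $(r,D)$, and let $t\geq1$ be an integer with $e+3rDt<d$. If $\nu\in\N(m,e)$ and $1\leq K\leq t^r$, then
\[
K\nu\,[\sigma]\in\C(m+r,\,e+3rDt).
\]
\end{lem}
\begin{proof}
Let $g$ be the model, and define $\phi\colon\CC^r\to\CC^r$ by $\phi_i(\uy):=\prod_{j=1}^t(y_i-j)$. Choose $p_1,\ldots,p_K$ among the $t^r$ zeros of $\phi$. At each of them $\phi$ is a local isomorphism, so the germ $g_j$ of $g\circ\phi$ has type $\sigma$.

The polynomials $G_i:=(\partial_ig)^3\circ\phi$, $1\leq i\leq r$, have degree at most $3Dt$. Each $p_j$ is an isolated common zero, at which they generate an ideal $\fa_j\subset J_{g_j}^3\subset\fm_jJ_{g_j}^2$. Put $A_j:=\co_{\CC^r,p_j}/\fa_j$ and $A:=\prod_jA_j$. We claim that $Z:=\operatorname{Spec}A$ is $3rDt$-regular.

Write $G_i(\uy)-G_i(\uz)=\sum_lB_{il}(\uy,\uz)(y_l-z_l)$ with $\deg B_{il}<3Dt$. The Bezoutian $\Delta:=\det(B_{il})$ has degree $<3rDt$. By Cramer's rule its class in $A\otimes A$ is killed by every $y_l-z_l$, so its component in $A_j\otimes A_{j'}$ vanishes for $j\neq j'$. By \cite[\S3]{SS}, its component in $A_j\otimes A_j$ is $\sum_\alpha e_\alpha\otimes e_\alpha^*$, where $\{e_\alpha\}$ and $\{e^*_\alpha\}$ are bases of the complete intersection $A_j$ dual under the residue pairing. Hence every element of $A$ is obtained by applying a linear functional to the second factor of $\Delta$. It is therefore represented by a polynomial of degree $<3rDt$, as claimed.

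Now apply Lemma \ref{B3}, with all the $f_j$ equal to one nodal polynomial having $\nu$ nodes.
\end{proof}

\begin{thm}\label{E2}
For all $r,s\geq1$ there is a constant $c=c(r,s)>0$ with the following property. Let $n\geq r+s$, and let $\sigma_1,\ldots,\sigma_T$ be types with models of sizes $(r,D_1),\ldots,(r,D_T)$. If
\[
T\leq c\,d^s,\qquad\max_iD_i\leq c\,d,\qquad\sum_i\nu_iD_i^r\leq c\,H_n(d),
\]
then $\sum_i\nu_i[\sigma_i]$ is realized by a hypersurface of degree $d$ in $\PP^n$.
\end{thm}
\begin{proof}
We may assume $T\geq1$. Put $m:=n-r-s$ and $h:=\lfloor d/14\rfloor$. Since $2\leq D_i\leq cd$, for small $c$ we have
\[
h\geq3,\qquad 9h+10<d\leq21h,\qquad 3rD_i\leq h.
\]
Set $t_i:=\lfloor h/(3rD_i)\rfloor$ and $K_i:=t_i^r$. Then $t_i\geq h/(6rD_i)\geq d/(126rD_i)$.

Divide twice with remainder to write
\[
\nu_i=q_iK_iM_m+K_i\rho_i+\rho'_i,\qquad0\leq\rho_i<M_m,\quad0\leq\rho'_i<K_i.
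\]
Both $M_m$ and $1$ lie in $\N(m,6h+8)$, by \eqref{B6}. By Proposition \ref{C1}, $\rho_i$ is a sum of at most $C:=C(21)$ elements of that set. So Lemma \ref{E1} shows that $\nu_i[\sigma_i]$ is a sum of at most $q_i+C+1$ elements of $\C(m+r,7h+8)$.

By Lemma \ref{A2}(i) and (iv), $H_n(d)\leq3d^{r+s}M_m$. Therefore
\[
\sum_iq_i\leq\Bigl(\frac{126r}d\Bigr)^r\,\frac{\sum_i\nu_iD_i^r}{M_m}\leq3c\,(126r)^rd^s.
\]
The total number of summands is thus at most $c\,(3(126r)^r+C+1)\,d^s$. For small $c$ this is at most $(\frac d{21s})^s\leq\binom{h+s}s$. Corollary \ref{B5} with $k=s$ now places the whole configuration in $\C(n,9h+10)$.
\end{proof}

Shustin \cite{Sh} proved that there is an absolute constant $a_0$ such that every isolated critical point in two variables, with Milnor number $\mu$, is right equivalent to a polynomial of degree at most $a_0\sqrt\mu$. Taking $r=s=2$ in Theorem \ref{E2}, and using Proposition \ref{A1} for the converse, we obtain the

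\begin{cor}\label{E3}
There is an absolute constant $c>0$ with the following property. Let $n\geq4$, and let $\Sigma$ be a configuration involving at most $c\,d^2$ distinct types, each of corank at most $2$ and Milnor number at most $c\,d^2$. For $\Sigma$ to be realized by a hypersurface of degree $d$ in $\PP^n$,
\begin{itemize}
\item it is sufficient that $\mu(\Sigma)\leq c\,H_n(d)$, and
\item it is necessary that $\mu(\Sigma)\leq\frac92H_n(d)$.
\end{itemize}
\end{cor}

There are at most $3N$ simple types with Milnor number at most $N$. So for configurations of $ADE$ singularities the hypothesis on the number of types can be dropped, after shrinking $c$. For $n=3$, the choice $s=1$ gives the same statement for configurations with at most $c\,d$ distinct types.

\begin{rem}\label{E4}
Our arguments require each individual singularity to be small, although the configuration as a whole is nearly as large as Hodge theory allows. They say nothing about a single $A_k$ singularity with $k$ comparable to $H_n(d)$. Likewise the constant in Theorem \ref{E2} deteriorates with the corank, and we do not know its true dependence on $r$.
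\end{rem}

\begin{thebibliography}{CDKP}

\bibitem[AGV]{AGV} V.~I.~Arnol'd, S.~M.~Gusein-Zade and A.~N.~Varchenko, \emph{Singularities of differentiable maps, Vol.~II}, Birkh\"auser, 1988.

\bibitem[CDKP]{CDKP} B.~Castor, H.~Deng, M.~Kerr and G.~Pearlstein, \emph{Remarks on eigenspectra of isolated singularities}, arXiv preprint, November 2022.

\bibitem[Ch]{Ch} S.~V.~Chmutov, \emph{Examples of projective surfaces with many singularities}, J. Algebraic Geom. \textbf{1} (1992), 191--196.

\bibitem[GLS]{GLS} G.-M.~Greuel, C.~Lossen and E.~Shustin, \emph{Plane curves of minimal degree with prescribed singularities}, Invent. Math. \textbf{133} (1998), 539--580.

\bibitem[La]{La} O.~Labs, \emph{Dessins d'enfants and hypersurfaces with many $A_j$-singularities}, J. London Math. Soc. (2) \textbf{74} (2006), 607--622.

\bibitem[MR]{MR} L.~Mattner and B.~Roos, \emph{Maximal probabilities of convolution powers of discrete uniform distributions}, Statist. Probab. Lett. \textbf{78} (2008), 2992--2996.

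\bibitem[SS]{SS} G.~Scheja and U.~Storch, \emph{\"Uber Spurfunktionen bei vollst\"andigen Durchschnitten}, J. Reine Angew. Math. \textbf{278/279} (1975), 174--190.

\bibitem[Sh]{Sh} E.~Shustin, \emph{Analytic order of singular and critical points}, Trans. Amer. Math. Soc. \textbf{356} (2004), 953--985.

\bibitem[SW]{SW} E.~Shustin and E.~Westenberger, \emph{Projective hypersurfaces with many singularities of prescribed types}, J. London Math. Soc. (2) \textbf{70} (2004), 609--624.

\bibitem[vS]{vS} D.~van Straten, \emph{The spectrum of hypersurface singularities}, arXiv:2003.00519.

\bibitem[Th]{Th} R.~Thom, \emph{L'\'equivalence d'une fonction diff\'erentiable et d'un polyn\^ome}, Topology \textbf{3} (1965), suppl.~2, 297--307.

\bibitem[To]{To} J.-C.~Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables I}, Ann. Inst. Fourier \textbf{18} (1968), 177--240.

\bibitem[Va]{Va} A.~N.~Varchenko, \emph{Semicontinuity of the spectrum and an upper bound for the number of singular points of a projective hypersurface}, Dokl. Akad. Nauk SSSR \textbf{270} (1983), 1294--1297.

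\bibitem[We]{We} E.~Westenberger, \emph{Real hypersurfaces with many simple singularities}, Rev. Mat. Complut. \textbf{18} (2005), 455--464.

\end{thebibliography}

\end{document}
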